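\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ppsz}{\textup{\texttt{ppsz}}}
\newcommand{\sat}{\textnormal{sat}}
\newcommand{\forced}{\textnormal{forced}}
\newcommand{\pweak}[1]{P^{\rm weak}_{#1}}
\newcommand{\pstrong}[1]{P^{\rm strong}_{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Hard Instances for PPSZ with Savings Below $2/k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm has \emph{savings} $\gamma$ on a formula with $n$ variables if it finds a satisfying assignment with probability $2^{-(1-\gamma)n}$. For every $k\ge3$ we give uniquely satisfiable $k$-CNF formulas on which the savings of PPSZ are at most $(2-c)/k$, for an absolute constant $c>0$, even if PPSZ uses resolution of width linear in $n$. For large $k$ the bound is $1.96/k$. Earlier constructions reached $2/k$ for weak PPSZ (Pudl\'ak, Scheder and Talebanfard [ICALP'17]) and $(2+\epsilon)/k$ for resolution of width $O(\sqrt{\log\log n})$ (Scheder and Talebanfard [CCC'20]). We also settle the case of a typical order of the variables: for every $k\geq 3$, the constant $s_k\sim\pi^2/(6k)$ of the original analysis of PPSZ is optimal, again for linear width.
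\end{abstract}

\section{Introduction}

The algorithm PPSZ of Paturi, Pudl\'ak, Saks and Zane~\cite{PPSZ05} was for many years the fastest known algorithm for $k$-SAT, and its worst-case behaviour is still not determined. It visits the variables in a uniformly random order. For each variable it asks a sound heuristic for the value, and tosses a fair coin if there is no answer. The heuristic $\pweak{w}$ answers if some $w$ clauses of the current formula imply the value. The heuristic $\pstrong{w}$ answers if the value has a resolution derivation of width $w$. On $k$-CNF formulas $\pstrong{kw}$ simulates $\pweak{w}$, so hard instances for the strong heuristic are hard for the weak one too.

Suppose $F$ has a unique satisfying assignment. A variable is \emph{forced} under the order $\sigma$ if the heuristic finds its value once all earlier variables are set correctly. Let $\forced_w(F,\sigma)$ be the number of variables forced by $\pstrong{w}$. Let $q_k(t)$ be the survival probability of the branching process with offspring distribution $\mathrm{Bin}(k-1,t)$, and put $s_k=\int_0^1(1-q_k(t))\,dt$. Then $s_3=0.613\ldots$ and $s_k=(\pi^2/6+o(1))/k$.

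\begin{theorem}[\cite{PPSZ05}]\label{thm:ppsz}
If $w=\omega(1)$, then every uniquely satisfiable $k$-CNF formula $F$ on $n$ variables satisfies $\E_\sigma\forced_w(F,\sigma)\ge(s_k-o(1))n$. Hence PPSZ has savings at least $s_k-o(1)$ on $F$.
\end{theorem}

Hertli~\cite{H14} obtained these savings for all satisfiable formulas. Scheder~\cite{S24} showed that the savings exceed $s_k$ by a positive amount depending on $k$, and Jiang and Cai~\cite{JC26} sharpened this for $k=3$. In the other direction, Chen, Scheder, Talebanfard and Tang~\cite{CSTT13} found formulas with savings $O(\log^2k/k)$. Pudl\'ak, Scheder and Talebanfard improved on this in two ways.

\begin{theorem}[\cite{PST17}]\label{thm:pst}
Let $k\ge3$. There are uniquely satisfiable $k$-CNF formulas on which PPSZ with $\pweak{w}$ has savings at most $2/k$ for some $w=\Theta(\log n)$, and at most $2(1+\epsilon)/k$ for some $w=n^{\Theta(\epsilon)}$. There are also such formulas on which PPSZ with $\pstrong{n/k}$ has savings $O(\log k/k)$.
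\end{theorem}

Scheder and Talebanfard carried the constant $2$ over to resolution of very small width.

\begin{theorem}[\cite{ST20}]\label{thm:st}
For every $\epsilon>0$ there are $k$-CNF formulas on which PPSZ with $\pstrong{w}$ has savings at most $2(1+\epsilon)/k$, for some $w=\Theta(\sqrt{\log\log n})$.
\end{theorem}

We go below the constant $2$ and at the same time make the width linear.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for every $k\ge3$ there is a $\delta>0$ with the following property. For every large enough $n$, some uniquely satisfiable $k$-CNF formula $F$ on $n$ variables satisfies
\[
\Pr[\ppsz(F,\pstrong{\delta n})\in\sat(F)]\le2^{-\left(1-\frac{2-c}{k}\right)n}.
\]
For all sufficiently large $k$, the constant $2-c$ can be replaced by $1.96$.
\end{theorem}

For $k=3$ this gives success probability at most $2^{-(1/3+c/3)n}$. The next theorem concerns individual orders.

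\begin{theorem}\label{thm:orders}
For all $k\ge3$ and $\epsilon>0$ there is a $\delta>0$ such that, for every large enough $n$, there are uniquely satisfiable $k$-CNF formulas $F_1,F_2$ on $n$ variables with
\begin{enumerate}
\item $\forced_{\delta n}(F_1,\sigma)\le(s_k+\epsilon)n$ for all but a $2^{-\delta n}$ fraction of the orders $\sigma$;
\item $\forced_{\delta n}(F_2,\sigma)\le(2/k+\epsilon)n$ for every order $\sigma$.
\end{enumerate}
\end{theorem}

Part 1 matches Theorem~\ref{thm:ppsz}. It shows that any worst-case improvement over $s_k$, such as that of~\cite{S24}, has to come from exponentially rare orders. We do not determine the optimal leading constant for the success probability itself, which lies between $\pi^2/6$ and $1.96$. Our $\delta$ depends on $k$ and is very small, so we make no claim about the width $n/k$ of Theorem~\ref{thm:pst}.

The analysis starts from the following identity.

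\begin{lemma}[\cite{PPSZ05}]\label{lem:success}
If $F$ is uniquely satisfiable, then $\Pr[\ppsz(F,\pstrong{w})\in\sat(F)]=2^{-n}\E_\sigma2^{\forced_w(F,\sigma)}$.
\end{lemma}

In~\cite{PST17} the expectation is bounded by the maximum over $\sigma$. We estimate the expectation itself. Section~\ref{sec:wiring} reduces this task to a formula of constant size, called a gadget, which may have many solutions. Our main gadgets are relaxed versions of the Tseitin formulas on graphs of large girth used in~\cite{PST17}. Their solutions include cycles and also certain cycles with a tail. The tails make some edges of a spanning forest impossible to infer, and this gives the gain over $2/k$.

\section{Notation and Preliminaries}

We identify an assignment with its set of true variables and call satisfying assignments \emph{solutions}. Our hard formulas have the unique solution $\emptyset$. We write $F[U]$ for the formula obtained from $F$ by setting all variables outside $U$ to $0$.

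It is convenient to read orders backwards. Each variable $x$ gets an \emph{arrival time} $t_x$, and PPSZ visits the variables by decreasing arrival time. Independent uniform times give a uniform order. Put $U_x=\{y: t_y\le t_x\}$. Then $x$ is forced if and only if $\neg x$ has a width-$w$ derivation from $F[U_x]$.

\begin{definition}[Gadgets]
A \emph{$k$-gadget} $(H,\cP)$ consists of a $k$-CNF formula $H$ and a nonempty family $\cP$ of sets of one or two variables, called \emph{triggers}. We require that $\emptyset$ is a solution of $H$ and that every other solution contains a trigger.

Let $U$ be a set of variables and $\cQ\subseteq\cP$. A variable $x$ is \emph{supported} by $(U,\cQ)$ if for every $P\in\cP$ there is a solution $T$ with $x\in T\subseteq U$ such that all triggers contained in $T$ belong to $\cQ\setminus\{P\}$.
\end{definition}

Support is preserved when $U$ or $\cQ$ grows. We call the triggers in $\cQ$ \emph{enabled}, and we call a solution enabled if all triggers contained in it are. The set $\cQ$ is \emph{$\rho$-random} if it contains each trigger independently with probability $\rho$. Let $f(\sigma,\cQ)$ be the number of variables $x$ not supported by $(U_x,\cQ)$. We write $f_\rho$ for this number when $\sigma$ is uniform and $\cQ$ is an independent $\rho$-random set.

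\section{From Gadgets to Hard Formulas}\label{sec:wiring}

\begin{theorem}[Gadgets Give Hard Formulas]\label{thm:wiring}
Let $k\ge3$, $0<\gamma<1$ and $\lambda\ge1$, and let $(H,\cP)$ be a $k$-gadget on $m$ variables. There are $\delta,C>0$ such that for every large enough $n$, some $k$-CNF formula $F$ on $n$ variables has the unique solution $\emptyset$ and satisfies
\[
\E_\sigma\lambda^{\forced_{\delta n}(F,\sigma)}\le C\,\lambda^{\gamma n}\left(\E\lambda^{f_{\gamma^2}}\right)^{n/m}.
\]
\end{theorem}

We may assume $n=mN$. Otherwise we add fewer than $m$ variables with negative unit clauses and adjust $C$ and $\delta$.

Take $N$ disjoint copies of the gadget. For each trigger of each copy choose two \emph{targets}, independently and uniformly among all $n$ variables. Each choice defines an arc from the copy of the trigger to the copy of the target. This gives a directed multigraph $D$ on $[N]$ of out-degree $2|\cP|$. The formula $F$ consists of
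\begin{enumerate}
\item[(a)] the $N$ copies of $H$;
\item[(b)] the clause $\bigwedge_{x\in P}x\to z$ for every trigger $P$ and each of its targets $z$;
\item[(c)] the clause $\neg x\vee\neg y\vee\neg z$ whenever $x$ and $y$ lie in different copies that both have an arc to the copy of $z$.
\end{enumerate}
Clauses of types (b) and (c) have width at most $3$. Call $D$ \emph{sparse} if, ignoring directions, it has no cycle of length at most $14$ (in particular no loops or parallel arcs), and every set of $v\le\beta N$ vertices spans at most $41v/40$ arcs.

\begin{lemma}\label{lem:sparse}
For some $\beta>0$, the probability that $D$ is sparse is bounded away from $0$ as $N\to\infty$. If $D$ is sparse, then $\emptyset$ is the only solution of $F$.
\end{lemma}

\begin{proof}
The probabilities of all potential short cycles sum to $O(1)$, and those that involve a given choice of target sum to $O(1/N)$. By the Lov\'asz Local Lemma, none occurs with probability $\Omega(1)$. The second condition fails with probability at most
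\[
\sum_{1\le v\le\beta N}\binom Nv4^{|\cP|v}\Big(\frac vN\Big)^{41v/40}\le\sum_{1\le v\le\beta N}\Big(e\,4^{|\cP|}(v/N)^{1/40}\Big)^v,
\]
which is $o(1)$ for small $\beta$.

Given a solution of $F$, consider the copies that it meets. Each contains a true trigger, so by (b) it has at least two out-neighbours among these copies. By (c) it has at most one in-neighbour among them. Hence there are no such copies.
\end{proof}

For a set $K$ of variables, let $\cQ_K$ be the set of triggers with both targets in $K$. Support of a variable of $F$ always refers to its own copy of the gadget.

\begin{lemma}\label{lem:width}
Let $D$ be sparse and $56(w+1)\le\beta N$. If every variable of $K$ is supported by $(U,\cQ_K)$, then for no $x\in K$ does $\neg x$ have a width-$w$ derivation from $F[U]$.
\end{lemma}

\begin{proof}
We use the method of Ben-Sasson and Wigderson~\cite{BW01}. Fix $x\in K$. A \emph{state} of copy $i$ is a pair $(T_i,p_i)$, where $T_i\subseteq U$ is a solution of that copy whose triggers all lie in $\cQ_K$, and $p_i\in[N]$. A \emph{labelling} gives each copy a state so that $x\in\bigcup_iT_i$. We also view it as the assignment $\bigcup_iT_i$. Labellings exist because $x$ is supported. An arc from $i$ to $j$ with trigger $P$ and target $z$ is \emph{satisfied} if
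\[
(P\subseteq T_i\Rightarrow z\in T_j)\qquad\text{and}\qquad(T_i\ne\emptyset\ne T_j\Rightarrow p_j=i).
\]
Given any state of one end $u$ of an arc, the other end $v$ has a state that satisfies the arc and avoids any one prescribed trigger. Indeed, if the arc leaves $u$ and its trigger lies in $T_u$, then its target is in $K$; we use that the target is supported and put $p_v=u$. Otherwise $T_v=\emptyset$ works. We call this \emph{repairing} the arc at $v$.

For a clause $A$, let $\mu(A)$ be the least size of a set $S$ of arcs such that every labelling satisfying $S$ satisfies $A$. The clauses of $F[U]$ have $\mu\le2$, and $\mu$ is subadditive under resolution. Mark the copies that contain $x$ or a variable of $A$, and let $a\le|A|+1$ be their number. We claim that
\begin{equation}\label{eq:mu}
\mu(A)\le\beta N/2\quad\Longrightarrow\quad\mu(A)\le14a.
\end{equation}

Let $S$ attain $\mu(A)$ and view it as an undirected graph. It has no unmarked leaf. Otherwise, by minimality, some labelling falsifies $A$ and satisfies all of $S$ except the arc at that leaf, and we could repair this arc at the leaf. Similarly, $S$ has no path $v_1v_2v_3$ of unmarked vertices of degree $2$. In that case we would put $T_{v_2}=\emptyset$ and repair the two outer arcs at $v_1$ and $v_3$, avoiding the triggers of arcs into $v_2$.

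Since $D$ is sparse, $\sum_v(\deg_Sv-2)\le|S|/10$, where $v$ runs over the vertices of $S$. There are at most $a$ leaves, so the vertices of degree at least $3$ have total degree at most $3(|S|/10+a)$. Together with the marked vertices they have total degree at most $0.3|S|+5a$, and they divide $S$ into paths of at most three arcs. Thus $|S|\le\frac32(0.3|S|+5a)$, which proves~\eqref{eq:mu}.

By~\eqref{eq:mu} and induction, every clause of a width-$w$ derivation has $\mu\le14(w+1)$. If $\neg x$ were among them, then~\eqref{eq:mu} with $a=1$ would give $|S|\le14$ for $A=\neg x$. Then $S$ is a forest with at most one leaf, so it is empty. But labellings exist, and they all falsify $\neg x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiring}]
We use a relabelling in the spirit of Sellke's construction for epidemics~\cite{Se83}. Fix $\sigma$ and start with $U$ and $K$ equal to the set of all variables. Repeat the following step until $U=K=\emptyset$. If some variable of $K$ is not supported by $(U,\cQ_K)$, discard the first such variable from $K$. Otherwise remove from $U$ its variable of latest arrival time. The \emph{rank} of a variable is the size of $K$ just before it is discarded. So $K$ always consists of the variables of rank at most $|K|$.

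The ranks of the targets are independent and uniform in $[n]$. To see this, note that they determine the targets. The first discarded variable does not depend on the targets, and the targets of rank $n$ are those equal to it. This determines the new $\cQ_K$, hence the second discarded variable, and so on. The map from the list of targets to the list of their ranks is therefore injective, and hence a bijection.

Let $\cQ^*$ consist of the triggers whose two targets have rank at most $\lceil\gamma n\rceil$. For every $\sigma$ this set is $\rho$-random with $\rho=(\lceil\gamma n\rceil/n)^2\ge\gamma^2$.

Suppose $D$ is sparse, put $\delta=\beta/(60m)$, and let $x$ be forced. When $x$ is about to leave $U$, we have $U=U_x$ and the hypothesis of Lemma~\ref{lem:width} holds. So $x$ was discarded earlier, at a moment when $U\supseteq U_x$. If $x$ has rank at least $\lceil\gamma n\rceil$, then also $\cQ_K\supseteq\cQ^*$ at that moment, and so $x$ is not supported by $(U_x,\cQ^*)$. Hence $\forced_{\delta n}(F,\sigma)$ is at most $\gamma n$ plus the sum of $f(\sigma,\cQ^*)$ over the $N$ copies. For uniform $\sigma$ these $N$ terms are independent, so
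\[
\E\big[\mathbf 1_{D\text{ sparse}}\,\lambda^{\forced_{\delta n}(F,\sigma)}\big]\le\lambda^{\gamma n}\left(\E\lambda^{f_{\gamma^2}}\right)^N .
\]
By Lemma~\ref{lem:sparse}, some choice of targets with $D$ sparse has the required property.
\end{proof}

\section{Hard Instances for Typical Orders: Proof of Theorem~\ref{thm:orders}(1)}

The variables of the gadget are the pairs $(\ell,u)$ with $0\le\ell\le L$ and $u\in[k-1]^L$. For $\ell<L$, the \emph{successors} of $(\ell,u)$ are the $k-1$ pairs $(\ell+1,u')$ in which $u'$ agrees with $u$ outside coordinate $\ell+1$. For each such variable, $H$ has a clause saying that it implies the disjunction of its successors. The triggers are the single variables of layer $L$.

The descendants of $x=(\ell,u)$ form a complete $(k-1)$-ary tree. A path from $x$ to layer $L$ is a solution with exactly one trigger. So $x$ is supported if paths inside $U_x$ lead from it to two enabled triggers. Given $t_x=t\in[0,1]$, the triggers reachable in this way form generation $L-\ell$ of a $\mathrm{Bin}(k-1,t)$ branching process. If this process survives, its generation sizes tend to infinity almost surely. Hence the probability of reaching two enabled triggers tends to $q_k(t)$ as $L-\ell\to\infty$.

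Put $\gamma=\epsilon/4$. For large $L$ we obtain $\E f_{\gamma^2}\le(s_k+\gamma)m$. For $\lambda>1$ close enough to $1$ this gives $\E\lambda^{f_{\gamma^2}}\le\lambda^{(s_k+2\gamma)m}$. Theorem~\ref{thm:wiring} and Markov's inequality yield a formula $F_1$ with
\[
\Pr_\sigma[\forced_{\delta n}(F_1,\sigma)>(s_k+\epsilon)n]\le C\lambda^{-\gamma n}.
\]
Decreasing $\delta$ completes the proof.\qed

\section{Graph Gadgets}\label{sec:graph}

Let $G$ be a graph with $m$ edges and maximum degree at most $k$. Fix an independent set of vertices of degree at most $k-1$ and call them \emph{loose}. The other vertices, and the edges between them, are \emph{inner}. The formula $H_G$ has one variable for each edge, and the following clauses.
\begin{itemize}
\item For every inner vertex $v$ and edge $e\ni v$, the clause $e\to\bigvee_{e''\ni v,\,e''\ne e}e''$.
\item For all distinct loose vertices $u,u'$ and edges $e\ni u$, $e'\ni u'$, the clause $e\wedge e'\to\bigvee_{e''\ni u,\,e''\ne e}e''$.
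\end{itemize}
These clauses have width at most $k$. A nonempty solution has at most one vertex of degree $1$, so it contains a cycle. Every cycle is a solution. So is every \emph{lasso}, by which we mean a cycle with a pendant path, the \emph{tail}, whose free end is the only loose vertex of the lasso.

Let the edges arrive one at a time, and let $I_t$ be the set of inner edges present at time $t$. Fix $s\in\mathbb N$, a set of times called \emph{checkpoints}, and a set $Z$ of edges. An edge $x=\{v,y\}$ is a \emph{bonus edge} if
\begin{enumerate}
\item[(i)] just before $x$ arrives, the component of $v$ has at most $s$ vertices and contains a loose vertex, and
\item[(ii)] for some checkpoint $t<t_x$, the component of $y$ in $I_t\setminus Z$ contains a cycle.
\end{enumerate}
Let $B_Z$ be the number of bonus edges.

\begin{theorem}[Graph Gadgets Are Hard]\label{thm:graph}
For all $k\ge3$, $\epsilon,\rho\in(0,1)$ and $s\in\mathbb N$ there is a $g$ with the following property. If $G$ has girth at least $g$, then there is a $k$-gadget $(H_G,\cP)$ for which a $\rho$-random $\cQ$ satisfies the following with probability at least $1-2^{-m/\epsilon}$. For all arrival times and every set of at most $s$ checkpoints, there is a set $Z$ of at most $\epsilon m$ edges with
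\[
f(\sigma,\cQ)\le|V(G)|+\epsilon m-B_Z .
\]
\end{theorem}

We first give the application that needs no loose vertices.

\begin{proof}[Proof of Theorem~\ref{thm:orders}(2)]
Let $G$ be $k$-regular of large girth~\cite{ES63}, so that $|V(G)|=2m/k$. Put $\gamma=\epsilon$ and $\lambda=2^{1/\epsilon}$. Theorem~\ref{thm:graph} gives $\E\lambda^{f_{\gamma^2}}\le\lambda^{(2/k+\epsilon)m}+1\le\lambda^{(2/k+2\epsilon)m}$. Theorem~\ref{thm:wiring} then gives a formula $F_2$ with $\E_\sigma\lambda^{\forced_{\delta n}(F_2,\sigma)}\le C\lambda^{(2/k+3\epsilon)n}$.

Suppose some order forces the set $\Phi$. As observed in~\cite{PST17}, $F_2[\Phi]$ then derives $\neg x$ in width $\delta n$ for every $x\in\Phi$: one follows the order, and resolves the clauses of $F_2[\Phi]$ with the unit clauses derived so far. Hence every order that visits $\Phi$ last forces all of $\Phi$. These orders have probability at least $2^{-n}=\lambda^{-\epsilon n}$. So $|\Phi|\le(2/k+4\epsilon)n+O(1)$, and we rescale $\epsilon$.
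\end{proof}

\subsection{Triggers and Clean Cycles}

Fix a large integer $r$ and number the edges of $G$ arbitrarily. For every path of $4r+1$ edges whose middle edge has the largest number, make the pair of its end edges a trigger. The middle $2r+1$ edges form the \emph{body} of the trigger. If the girth is large, then a trigger determines its path, and every cycle contains a trigger centred at its largest edge. So we have a gadget. (If $G$ is a forest, Theorem~\ref{thm:graph} holds trivially for any choice of triggers.)

A cycle is \emph{clean} if it contains the shortest path between any two of its vertices that are at distance at most $5r+1$ in $G$. A clean cycle contains the whole path of each of its triggers. The middle edges of two such paths are more than $2r$ positions apart. Therefore \emph{the bodies of the triggers in a clean cycle are disjoint subsets of that cycle}.

\begin{lemma}\label{lem:enabled}
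Let $k\geq3$ and $\eta,\rho\in(0,1)$. Let $r$ be large in terms of these, and let the girth be large in terms of $k,\eta,r$. Then with probability at least $1-2^{-m/\eta}$, a $\rho$-random $\cQ$ has the following property. Every edge set that contains no enabled clean cycle can be turned into a forest by deleting at most $3\eta m$ edges.
\end{lemma}

The proof is in Appendix~\ref{app:cycles}.

\subsection{Proof of Theorem~\ref{thm:graph}}

Put $\eta=\epsilon/(6s)$, $\ell=\lceil1/\eta\rceil$ and $b=s+2\ell$. Choose $r\ge2kb/\eta$ so large that Lemma~\ref{lem:enabled} applies and $2(1-\eta/2)^{2r+1}\le\eta/2$. Then any $2m$ bodies can be hit by a set of at most $\eta m$ edges: pick each edge with probability $\eta/2$, and add one edge from each body that was missed. Fix $\cQ$ with the property in Lemma~\ref{lem:enabled}.

Let $W$ be the set of edges that join two different components when they arrive. It is a maximal forest of $G$, and it contains all bonus edges if $g>s$. It suffices to show that at most $4\eta m$ edges outside $W$ are unsupported, and that all bonus edges are supported for a suitable $Z$.

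\paragraph{Edges outside $W$.}
Let $\Phi$ be the set of edges $x\notin W$ that are not supported by $(U_x,\cQ)$. For each of them fix a trigger $P_x$ witnessing this, and hit the bodies of all $P_x$ with a set $Y$ of at most $\eta m$ edges. Suppose $(W\cup\Phi)\setminus Y$ contains an enabled clean cycle. Its last edge $x$ is not in $W$, so $x\in\Phi$. But the cycle lies in $U_x$ and does not contain $P_x$, a contradiction. So $W\cup\Phi$ becomes a forest after at most $4\eta m$ deletions, and $|\Phi|\le4\eta m$.

\paragraph{The set $Z$.}
An edge of a cycle $C$ is a \emph{peak} if it is the largest of the $2r+1$ edges of $C$ centred at it. There are at most $|C|/r$ peaks. A vertex of $C$ is \emph{unsafe} if some path in $C$ with at least $2r-b$ and at most $2r-1$ edges starts at this vertex and is followed by a peak. There are at most $2b|C|/r$ unsafe vertices.

Fix a checkpoint $t$. Call a vertex $y$ \emph{anchored} if for every trigger $P$, the set $I_t$ contains
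\begin{itemize}
\item an enabled clean cycle $C$ that does not contain $P$, and
\item a path of at most $2\ell$ edges from $y$ to a safe vertex of $C$, meeting $C$ only there.
\end{itemize}
For each non-isolated vertex $y$ of $G$ that is not anchored, fix a witness $P_y$. Hit the bodies of all $P_y$ with a set $Z_0$ of at most $\eta m$ edges. Take a maximal family of vertex-disjoint enabled clean cycles in $I_t\setminus Z_0$, and let $X$ be the set of their vertices. None of these cycles contains any $P_y$.

By maximality, the edges of $I_t\setminus Z_0$ that avoid $X$ form a forest after we delete a set $Z_1$ of at most $3\eta m$ edges. Deleting a suitable set $Z_2$, consisting of every $\ell$-th level of edges, cuts this forest into trees of diameter less than $2\ell$, with $|Z_2|\le\eta m$. Let $Z_3$ be the set of edges at the unsafe vertices of the chosen cycles. Then $|Z_3|\le2kbm/r\le\eta m$.

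Suppose the component of $y$ in $I_t\setminus(Z_0\cup\dots\cup Z_3)$ contains a cycle. Then this component meets $X$. A shortest path in it from $y$ to $X$ has at most $2\ell$ edges. It ends at a safe vertex, since the unsafe vertices are now isolated. So $P_y$ cannot exist, and $y$ is anchored. Let $Z$ be the union of $Z_0,\dots,Z_3$ over all checkpoints. Then $|Z|\le6s\eta m=\epsilon m$.

\paragraph{Bonus edges.}
Let $x=\{v,y\}$ be a bonus edge and $P$ a trigger. By (ii), $y$ is anchored at a checkpoint before $t_x$. Take the corresponding cycle $C$ and path. Extend the path by $x$, and then within the component in (i) to a loose vertex nearest to $v$. This gives a lasso $T\subseteq U_x$ containing $x$, whose tail has at most $b\le r$ edges and meets $C$ in a safe vertex $j$.

Since $C$ is clean, two vertices of $T$ at distance at most $4r+1$ in $G$ are joined in $T$ by a path of length at most $6r+1$. By the girth assumption this is their shortest path. So $T$ contains the path of each of its triggers. Suppose such a path used $i\ge1$ edges of the tail. Then its middle edge would be a peak of $C$, with $2r-i$ edges between it and $j$, and $j$ would be unsafe. Hence all triggers in $T$ lie in $C$, and so they belong to $\cQ\setminus\{P\}$. Thus $x$ is supported.\qed

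\section{Hard Instances for Strong PPSZ: Proof of Theorem~\ref{thm:main}}

We construct two families of graph gadgets.

\begin{theorem}[Gadgets for Every $k$]\label{thm:allk}
For every $k\ge3$ there is a $c_k>0$ such that for every $\rho\in(0,1)$ some $k$-gadget satisfies $\E2^{f_\rho}\le2^{(2/k-c_k)m}$.
\end{theorem}

\begin{theorem}[Gadgets for Large $k$]\label{thm:largek}
For every sufficiently large $k$ and every $\rho\in(0,1)$, some $k$-gadget satisfies $\E2^{f_\rho}\le2^{1.9598\,m/k}$.
\end{theorem}

Apply Theorem~\ref{thm:wiring} with $\lambda=2$, taking $\gamma=c_k/2$ in the first case and $\gamma=k^{-2}$ in the second. By Lemma~\ref{lem:success}, for large $n$ the savings are at most $2/k-c_k/3$ for every $k$, and at most $1.96/k$ for all but finitely many $k$. This proves Theorem~\ref{thm:main}.

In both proofs below, the exceptional sets $\cQ$ of Theorem~\ref{thm:graph} contribute at most $2^{m}2^{-m/\epsilon}\le1$ to $\E2^{f_\rho}$.

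\subsection{Cutting a Few Edges---Proof of Theorem~\ref{thm:allk}}

We start from a $k$-regular graph and cut a few edges into two pendant edges each. A cut adds one variable and two loose vertices, and we show that it nearly always adds two bonus edges.

An \emph{$R$-fork} is a vertex from which three edge-disjoint paths of $R$ edges start. Give the edges of the infinite rooted $(k-1)$-ary tree independent uniform arrival times in $[0,1]$. For parameters $\eta,s,R$, call the root \emph{regular} if there is an edge $x=\{v,y\}$ with $t_x<1-\eta$ such that
\begin{itemize}
\item just before $t_x$, the component of the root contains $v$ and has fewer than $s$ vertices, and
\item at the last multiple of $1/s$ before $t_x$, a path of at most $s$ present edges joins $y$ to an $R$-fork of the graph of present edges.
\end{itemize}
This depends only on the edges within distance $2s+R$ of the root.

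\begin{lemma}\label{lem:tree}
(a) For every $\alpha>0$ there is an $\eta>0$ such that, for all large $s$ and all $R$, the root is regular with probability at least $1-\alpha$. (b) A forest on $V$ vertices has at most $V/R$ $R$-forks.
\end{lemma}

The proof is in Appendix~\ref{app:tree}. Put $\alpha=1/(102k)$, and take $\eta$ and $s\ge1/(\alpha\eta)$ from the lemma. Then choose, in this order, a large $R$, a small $h<\eta/2$ and a small $\epsilon$. None of these depends on $\rho$. Finally let $G_0$ be a $k$-regular graph of sufficiently large girth, with $V$ vertices and $m_0=kV/2$ edges.

Give the edges of $G_0$ independent uniform times in $[0,1]$, and let $M$ be the set of edges with time above $1-h$. Form $G$ by replacing each $\{a,a'\}\in M$ with two edges that join $a$ and $a'$ to two new loose vertices, one each. Give the new edges fresh uniform times in $[0,1-h]$. Given $M$, the $m=m_0+|M|$ edges of $G$ arrive in uniform order. The checkpoints are $1/s,2/s,\dots,1$.

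Fix $Z\subseteq E(G_0)$ with $|Z|\le2\epsilon m_0$. Call an edge $e$ of $G_0$ \emph{late} if its time exceeds $1-\eta$. A late edge $e$ is \emph{bad} if
\begin{enumerate}
\item one of its ends is not regular as a root in $G_0-e$, or
\item it is within distance $2s$ of an $R$-fork of an acyclic component of $I_t\setminus Z$, for some checkpoint $t<1-\eta$, or
\item it is within distance $2s+R$ of $Z$.
\end{enumerate}
The expected number of edges of the first kind is at most $2\alpha\eta m_0$. By the bounded differences inequality there are at most $3\alpha\eta m_0$ of them, except with probability $e^{-\kappa m_0}$, where $\kappa>0$ depends only on $k,\eta,s,R$. There are at most $sk^{2s+2}V/R$ edges of the second kind by Lemma~\ref{lem:tree}(b), and at most $4k^{2s+R+2}\epsilon m_0$ of the third. So outside the exceptional event there are at most $4\alpha\eta m_0$ bad edges.

Condition on the process up to time $1-\eta$. This determines the late edges and the bad edges, and each late edge is in $M$ independently with probability $h/\eta$. Let $e\in M$ be not bad. Each end of $e$ has a pendant edge $x'$, and an edge $x$ that witnesses its regularity. Call $e$ \emph{unlucky} if $t_x\le t_{x'}\le t_x+1/s$ at one of its ends. This has probability at most $4/s$. Say that an edge of $M$ \emph{fails} if it is bad, unlucky, or within distance $s$ of another edge of $M$. Let $Y_Z$ be the number of failing edges.

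An edge of $M$ that does not fail gives a bonus edge at each end. Indeed, since it is not bad, the far end $y$ of $x$ satisfies (ii). If $t_{x'}<t_x$, then $x$ is a bonus edge. If $t_{x'}>t_x+1/s$, then $x'$ is one. In both cases the component in (i) contains exactly one loose vertex, namely the end of $x'$, so these bonus edges are distinct. Hence
\begin{equation}\label{eq:fail}
|V(G)|-B_Z\le V+2|M|-2(|M|-Y_Z)=V+2Y_Z .
\end{equation}

The failing edges split into disjoint groups. Each group is a single bad or unlucky edge, or a set of $j\ge2$ edges connected under the relation ``within distance $s$''. There are at most $m_0\Delta^j$ such sets of size $j$, for some $\Delta=\Delta(k,s)$. Say that a potential group $A$ \emph{occurs} if $A\subseteq M$ and, when $|A|=1$, its edge is bad or unlucky. Disjoint groups occur independently, so the conditional expectation of $4^{Y_Z}$ is at most $\prod_A(1+4^{|A|}\Pr[A\text{ occurs}])$. Outside the exceptional event, and for small $h$, this is at most
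\[
\exp\Big(\frac{4h}{\eta}\Big(4\alpha\eta m_0+\frac{4m_0}{s}\Big)+m_0\sum_{j\ge2}\Big(\frac{4\Delta h}{\eta}\Big)^j\Big)\le e^{33\alpha hm_0}.
\]
In the exceptional event we use $Y_Z\le|M|$, which gives the bound $e^{3hm_0/\eta}\le e^{\kappa m_0}$. Altogether $\E4^{Y_Z}\le2e^{33\alpha hm_0}$.

For small $\epsilon$ there are at most $e^{\alpha hm_0}$ choices of $Z$. Theorem~\ref{thm:graph} and~\eqref{eq:fail} now give
\[
\E2^{f_\rho}\le1+2^{V+2\epsilon m_0}\sum_Z\E4^{Y_Z}\le2^{V+50\alpha hm_0},
\]
where the expectation includes the choice of $M$ and we used $34/\ln2<50$. With probability at least $1/2$ we have $|M|\ge hm_0/2$. So for some such $M$, the conditional expectation of $2^{f_\rho}$ is at most $2^{V+51\alpha hm_0}=2^{V+hm_0/(2k)}$. Since $2m/k\ge V+hm_0/k$ and $m\le2m_0$, the theorem holds with $c_k=h/(4k)$.\qed

\subsection{A Random Graph---Proof of Theorem~\ref{thm:largek}}

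Here $o(1)$ denotes a quantity that vanishes when first $V\to\infty$ and then $k\to\infty$. Take $V$ inner and $0.3V$ loose vertices, and put $d=k-k^{2/3}$. During the time interval $[0,d]$, let edges arrive by independent Poisson processes. The rate is $0.7/V$ for each pair of inner vertices, and $1/V$ for each pair of an inner and a loose vertex. All expected degrees are at most $d$.

We apply Theorem~\ref{thm:graph} with $\epsilon=k^{-2}$ and $s=k^2$. The checkpoints are the multiples of $1/k$ in $(0,d]$. Obtain $G$ from the multigraph by deleting all edges at vertices of degree at least $k$ and all edges on cycles shorter than $g$. Let $\mathcal E$ be the event that at most $V/k$ edges are deleted and $m\ge(0.65d-1)V$. The expected number of short cycles is bounded as $V\to\infty$, so Poisson tail bounds and Markov's inequality give $\Pr[\mathcal E]\ge1/2$. Given the multigraph, the edges of $G$ arrive in uniform order.

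Let $\omega$ be the Poisson process of inner edges, and call a component \emph{large} if it has at least $S=k^4+1$ vertices. Let $B(\omega)$ count the loose vertices whose first edge leads to a vertex that, at the preceding checkpoint, lies in a large component of $\omega$.

\begin{lemma}\label{lem:giant}
$\E2^{-B(\omega)}\le e^{-(0.0182-o(1))V}$.
\end{lemma}

We first deduce the theorem. Assume $\mathcal E$, and let $Z$ be the set from Theorem~\ref{thm:graph}, so that $|Z|\le\epsilon m\le V/k$. A large tree of maximum degree at most $k$ has an edge that splits off between $k^3$ and $k^4$ vertices. So at most $V/k^3$ deletions break all acyclic components of $I_t\setminus Z$ into pieces that are not large. Let $Z'$ consist of these edges for all checkpoints, the inner edges of $Z$, and the inner edges deleted in forming $G$. Then $|Z'|\le3V/k$.

At each checkpoint $t$, every large component of $\omega\setminus Z'$ lies in a component of $I_t\setminus Z$ that has a cycle. So the first edge of a loose vertex counted by $B(\omega\setminus Z')$ is a bonus edge, unless it was deleted in forming $G$. Therefore $B_Z\ge B(\omega\setminus Z')-V/k$.

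Let $\Lambda\le kV$ be the expected size of $\omega$. The multivariate Mecke formula~\cite{LP17} gives
\[
\E\sum_{Z'\subseteq\omega,\ |Z'|=i}2^{-B(\omega\setminus Z')}=\frac{\Lambda^i}{i!}\,\E2^{-B(\omega)} .
\]
Moreover $\sum_{i\le3V/k}\Lambda^i/i!\le(ek^2/3)^{3V/k}=2^{o(1)V}$. Since $0.0182/\ln2>0.0262$, we get
\[
\E[\mathbf 1_{\mathcal E}\,2^{f_\rho}]\le1+2^{(1.3+o(1))V}\,\E2^{-B(\omega)}\le2^{(1.2738+o(1))V}.
\]
For some multigraph in $\mathcal E$, the conditional expectation of $2^{f_\rho}$ is at most twice this. It has $m\ge(0.65-o(1))kV$, and $1.2738/0.65<1.9597$. This proves Theorem~\ref{thm:largek}.

For Lemma~\ref{lem:giant} we need a description of the random graph process at all times at once. The following is the unit-mass case of Limic's theorem on simultaneous breadth-first walks, in the language of queues.

\begin{theorem}[\cite{L19}]\label{thm:limic}
Let $V$ customers arrive at a single server at independent $\mathrm{Exp}(1)$ times, and let each need service time $q$. Consider the list of the numbers of customers in the busy periods, in decreasing order. As a process in $q>0$, it has the same law as the ordered list of component sizes of the graph on $V$ vertices in which each edge appears at rate $1$.
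\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:giant}]
Continue $\omega$ beyond time $d$, and let $\tau_y$ be the time at which the component of $y$ becomes large. The first edge of a loose vertex arrives at an $\mathrm{Exp}(1)$ time and leads to a uniform inner vertex. So, given $\omega$, the loose vertices are counted independently, each with a probability
\[
\theta\ge\frac1V\sum_ye^{-\tau_y}-\frac1k-e^{-d}.
\]
The tangent to the concave function $\ln(1-\theta/2)$ at $\theta=1/8$ gives
\begin{equation}\label{eq:tangent}
\E2^{-B(\omega)}=\E(1-\theta/2)^{0.3V}\le\E\exp\Big(V\big(0.3\ln\tfrac{15}{16}+0.02-0.16\,\theta\big)\Big).
\end{equation}

The sum $\sum_ye^{-\tau_y}$ depends only on the process of component sizes, so we may compute it in the queue, with $q=0.7t/V$. The $j$-th customer arrives at time $\xi_j=\sum_{i\le j}E_i/(V-i+1)$, where the $E_i$ are independent $\mathrm{Exp}(1)$ variables. This customer leaves no earlier than $jq$. Hence its busy period has at least $S$ customers whenever $\xi_j\le(j-S)q$, and so
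\[
\sum_ye^{-\tau_y}\ge\sum_{j>S}\exp\Big(-\frac{V\xi_j}{0.7(j-S)}\Big).
\]

Put $\phi(z)=\frac7{32}(1-z)$. Keep the terms with $e^{-8}\le j/V<1$, and apply $e^{-t}\ge\phi\,(1-\ln\phi-t)$ with $\phi=\phi(j/V)$. This yields
\[
V\theta\ge V(J-o(1))-\sum_{i=1}^V\big(a(i/V)+o(1)\big)E_i ,
\]
with deterministic error terms that are uniform in $i$, where
\[
J=\int_{e^{-8}}^1\phi\,(1-\ln\phi)\,dz,\qquad a(y)=\frac1{1-y}\int_{\max(y,e^{-8})}^1\frac{\phi(z)}{0.7z}\,dz ,\qquad a(1)=0.
\]
Let $a_0(y)=\frac{-\ln y}{1-y}-1$, and note that $0\le a_0(y)\le-\ln y$. We have $0.16\,a\le a_0/20$, with equality on $[e^{-8},1)$. Since $a$ is increasing on $[0,e^{-8}]$, it follows that $0.16\,a\le0.4$ everywhere. Using $\E e^{uE_i}=1/(1-u)$ in~\eqref{eq:tangent}, we obtain
\[
\frac1V\ln\E2^{-B(\omega)}\le\Big(0.3\ln\tfrac{15}{16}+0.02\Big)-0.16J-\int_0^1\ln(1-0.16\,a(y))\,dy+o(1).
\]

The first term is at most $0.00064$. For the second,
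\[
0.16J\ge0.035\Big(\tfrac34+\tfrac12\ln\tfrac{32}7\Big)-0.035\Big(1+\ln\tfrac{32}7\Big)e^{-8}\ge0.05281 .
\]
For the third we use $-\ln(1-u)\le u+u^2/2+u^3/2$, which holds on $[0,0.4]$. From $\int_0^1\frac{-\ln y}{1-y}\,dy=\frac{\pi^2}6$ and $\int_0^1\frac{\ln^2y}{(1-y)^2}\,dy=\frac{\pi^2}3$ we get $\int_0^1 a_0=\frac{\pi^2}6-1$ and $\int_0^1 a_0^2=1$. Also $\int_0^1 a_0^3\le\int_0^1(-\ln y)^3\,dy=6$. So the third term is at most
\[
\frac{\pi^2/6-1}{20}+\frac1{800}+\frac3{8000}\le0.03388 .
\]
Finally, $0.00064-0.05281+0.03388<-0.0182$.
\end{proof}

\appendix

\section{Remaining Proofs from Section~\ref{sec:graph}---Clean Cycles}\label{app:cycles}

We first find clean cycles without regard to $\cQ$. The opening step, which removes long paths of vertices of degree $2$, follows~\cite{PST17}.

\begin{lemma}\label{lem:clean}
Let the girth of $G$ be large in terms of $k,\eta,r$. Then every edge set $U$ that contains no clean cycle can be turned into a forest by deleting at most $\eta m$ edges.
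\end{lemma}

\begin{proof}
Put $\ell=\lceil1/\eta\rceil$. Repeatedly discard from $U$ a pendant edge, or a path of $\ell$ edges whose interior vertices currently have degree $2$. Suppose nothing remains. Then every cycle of $U$ contains one of the discarded paths, so deleting one edge from each of these at most $\eta m$ paths leaves a forest.

Otherwise we are left with a graph $K$ on $v>0$ vertices that has minimum degree at least $2$ and no such path. We find a clean cycle in $K$. Let $L$ be a large odd integer, and assume that the girth exceeds $4L+10r+2$. Let $\nu$ be the law of the path traced by an $L$-step non-backtracking random walk in $K$, started at a uniform directed edge. Every step of the walk is a uniform directed edge, so each position equals a given vertex with probability at most $k/v$. The walk makes at least $\lfloor L/\ell\rfloor$ nontrivial choices, so $\nu(A)\le2^{-\lfloor L/\ell\rfloor}/v$ for every path $A$.

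Put $p=3\cdot2^{-\lfloor L/\ell\rfloor}$. Independently, make each vertex a \emph{hub} with probability $p$, and select each path $A$ with probability $3v\nu(A)/p\le1$. Keep the selected paths whose two ends are hubs. In expectation there are $pv$ hubs and $3pv$ kept paths. Two kept paths \emph{conflict} if they have four distinct ends and are within distance $5r+1$ in $G$. For large $L$, the expected number of conflicts is at most
\[
\Big(\frac{3v}p\Big)^2p^4\cdot(L+1)^2\,\frac{k^{5r+3}}v\le pv .
\]
So in some outcome there are still more paths than hubs after one path of each conflict is removed. View the remaining paths as edges of a multigraph on the hubs. This multigraph has a cycle $A_1,\dots,A_j$. The girth excludes $j=2$. It also excludes $j=3$, because a closed walk of odd length $3L$ contains a cycle.

Thus $j\ge4$, and non-consecutive paths are at distance more than $5r+1$. By the girth assumption, consecutive paths meet exactly in a common end segment. The two such segments of $A_i$ are disjoint, because $A_{i-1}$ and $A_{i+1}$ are. Removing the edges of all these segments therefore leaves a cycle. Two of its vertices at distance at most $5r+1$ lie on the same path or on consecutive paths. They are then joined along the cycle by at most $2L$ edges, and by the girth assumption this is their shortest path. So the cycle is clean.
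\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enabled}]
Fix a set $U$ that cannot be turned into a forest by at most $3\eta m$ deletions. Toss one coin for each edge, with success probability $1-\eta$, and enable a trigger if all coins of its body succeed. By the Chernoff bound, at most $2\eta m$ coins fail, except with probability $e^{-\eta m/3}$. In that case the successful edges of $U$ contain a clean cycle by Lemma~\ref{lem:clean}. This cycle is enabled, since it contains the bodies of its triggers.

Now give every pair $(e,P)$, where $e$ is in the body of $P$, a coin of its own. As in McDiarmid's clutter percolation theorem~\cite{M80}, this cannot decrease the probability that $U$ contains an enabled clean cycle. To see this, make the change for one edge $e$ at a time, and condition on the coins of all other edges. A clean cycle uses at most one coin of $e$, because the bodies of its triggers are disjoint. So the event is certain, or impossible, or says that at least one coin in a given nonempty set of coins of $e$ succeeds. In the last case its probability is $1-\eta$ before the change and at least $1-\eta$ afterwards.

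After the change, the enabled triggers form a $\rho_0$-random set, where $\rho_0=(1-\eta)^{2r+1}$. A $\rho$-random set stochastically dominates the union of $\lfloor\rho/\rho_0\rfloor$ independent sets of this kind. So it leaves $U$ without an enabled clean cycle with probability at most $\exp(-\lfloor\rho/\rho_0\rfloor\eta m/3)$. For large $r$ this is at most $2^{-m-m/\eta}$. A union bound over $U$ completes the proof.
\end{proof}

\section{Percolation on Trees---Proof of Lemma~\ref{lem:tree}}\label{app:tree}

(a) We use a standard argument about invasion percolation; compare~\cite{HPS99}. Grow a subtree from the root by always adding the boundary edge of earliest arrival time. Let $t>1/(k-1)$. Given the past, each newly reached vertex has probability $q_k(t)>0$ of starting an infinite downward path with all times at most $t$. Almost surely this happens at some point, and from then on only edges of time at most $t$ are added. On the other hand, some added edge has time above $1/(k-1)$, because the critical branching process dies out.

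So almost surely there is an added edge $x=\{v,y\}$ of latest time, with $y$ a child of $v$. The vertices reached before $x$ form the component of the root just before $t_x$, which is therefore finite. The edges added after $x$ lie below $y$, and their times are at most some rational $t<t_x$. Thus the component of $y$ at time $t$ is infinite.

Almost surely, every infinite component at a rational time contains a vertex from which three edge-disjoint infinite paths start. This holds because its vertices with an infinite line of descent form a branching process with no leaves and with positive probability of two or more children. Such a vertex is an $R$-fork for every $R$. Hence, almost surely, the root is regular for all small $\eta$, all large $s$ and all $R$. This implies (a).

\medskip\noindent
(b) This is a finite form of the counting argument of Burton and Keane~\cite{BK89}. Root each tree, and consider the subforest formed by the vertices that start a downward path with $R$ vertices. Every $R$-fork has at least two children in this subforest, so there are no more $R$-forks than leaves of the subforest. The downward paths that start at these leaves are disjoint, so there are at most $V/R$ leaves.\qed

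\end{document}
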